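\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{The $\z(2)$ limit holds in every regular bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any $d$-regular bipartite graph on $n+n$ vertices, with independent exponential mean one edge weights. We show that, as $d\to\infty$, the minimum weight of a perfect matching is asymptotic to $\frac{\pi^2}{6}\cdot\frac nd$. This proves a conjecture of Frieze and Johansson. It also removes the pseudo-randomness, the density and the added random edges from a theorem of Frieze. Our bound on the mean absolute error is best possible up to a logarithmic factor. We also prove a conjecture of Frieze on minimum spanning trees in regular graphs.
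\end{abstract}

\section{Introduction}
A little randomness can make an arbitrary instance of a problem behave like a typical one. This is the theme of smoothed analysis, Spielman and Teng \cite{ST}, and of the randomly perturbed graphs of Bohman, Frieze and Martin \cite{BFM}. Frieze \cite{F} took it up for optimization with random weights. He added $o(n^2)$ random edges to an $\alpha n$-regular graph and showed, for several problems, that the optimum is then asymptotically $1/\alpha$ times the optimum for the complete graph. For perfect matchings he also needed the initial graph to be pseudo-random.

In this paper we show that for matchings regularity alone is enough. We also settle the question about spanning trees left open in \cite{F}.

Graphs are simple, logarithms are natural and the constants implied by $O(\cdot)$ are absolute. Asymptotics are as $d\to\infty$, uniformly in the number of vertices. We write $x\approx y$ for $x=(1+o(1))y$ and $x\lesssim y$ for $x\le(1+o(1))y$.

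\subsection{Bipartite matchings}
Let $G$ be a bipartite graph with vertex classes $A,B$ of size $n$ and let $C(G)$ be the minimum weight of a perfect matching. Unless we say otherwise, the weights are independent exponentials of mean one. Karp \cite{K} showed that $\E C(K_{n,n})\le 2$ for uniform weights, and Dyer, Frieze and McDiarmid \cite{DFM} extended his argument to general linear programs. Aldous \cite{A} proved that $\E C(K_{n,n})\to\z(2)=\pi^2/6$. Parisi's formula $\E C(K_{n,n})=\sum_{k\le n}k^{-2}$ was proved by Linusson and W\"astlund \cite{LW} and by Nair, Prabhakar and Sharma \cite{NPS}; see W\"astlund \cite{W1} for a short proof.

Frieze and Johansson \cite{FJ} conjectured, allowing for possible mild restrictions, that
\begin{equation}\label{conj}
\E C(G)\approx\frac{\pi^2}{6}\cdot\frac nd\qquad\text{for every $d$-regular bipartite graph $G$.}
\end{equation}
They proved the corresponding estimate for the random bipartite graph of average degree $d\gg\log^2n$. Frieze \cite[Theorem 3]{F} obtained it for $d=\alpha n$, provided that all co-degrees in $A$ are $\alpha^2n+O(n^{1-\e})$ and that $m$ random edges are added, where $n^{49/25}\ll m=o(n^2)$. We prove \eqref{conj} with no restrictions.

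\begin{theorem}\label{th1}
Let $G$ be a $d$-regular bipartite graph on $n+n$ vertices, $d\ge2$. Then
\begin{equation}\label{main}
\E\left|\frac dn\,C(G)-\frac{\pi^2}{6}\right|=O\brac{\frac{\log^2d}{\sqrt d}}.
\end{equation}
Moreover,
\begin{equation}\label{mainlow}
\frac dn\,\E C(G)\ge\frac{\pi^2}{6}-O\brac{\frac{\log^2d}{d}}.
\end{equation}
\end{theorem}
Both error terms are best possible up to the factor $\log^2d$. Indeed, the fluctuations of $C(K_{d,d})$ have order at least $d^{-1/2}$, see Chatterjee \cite{C}, and $\E C(K_{d,d})=\z(2)-\Theta(1/d)$ by Parisi's formula.

The limit is unaffected by extra edges and by the choice of distribution.
\begin{theorem}\label{th2}
Let $G$ be as in Theorem \ref{th1}, with $d\to\infty$. Let $G'$ be obtained from $G$ by adding any $m=o(nd)$ edges between $A$ and $B$, where $m=0$ is allowed. Give the edges of $G'$ independent weights distributed as a fixed random variable $X\ge0$, where $\E X<\infty$ and $\Pr(X\le x)/x\to1$ as $x\downarrow0$. Then
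\[
\E\left|\frac dn\,C(G')-\frac{\pi^2}{6}\right|\to0.
\]
\end{theorem}
Taking $d=\alpha n$ gives the conclusion of \cite[Theorem 3]{F} for every $\alpha n$-regular bipartite graph and every $m=o(n^2)$.

These theorems imply all of the conjectures on matchings in \cite{F}: that pseudo-randomness can be dropped, that \eqref{conj} holds when the connectivity tends to infinity, and that $\E C(G)\lesssim\frac nd\brac{\frac{\pi^2}{6}+\frac12}$ in general. It is also stated in \cite{F} that \eqref{conj} is false and that the term $\frac12$ is needed, the example being a ring of copies of $K_{d,d}$, each with one edge removed. This is not a counterexample. Each copy has perfect matchings of its own, and so the edges linking the copies need not be used.

\subsection{Spanning trees}
Now let $G$ be a connected $d$-regular graph on $n$ vertices, with independent uniform $[0,1]$ weights, and let $mst(G)$ be the expected minimum weight of a spanning tree. Beveridge, Frieze and McDiarmid \cite{BFM0} showed that $mst(G)\approx\z(3)n/d$ under an expansion condition. Frieze, Ruszink\'o and Thoma \cite{FRT} showed that $mst(G)\lesssim(\z(3)+1)n/d$ always. Frieze \cite{F} conjectured that the $1$ can be lowered to $\frac12$, and gave an example showing that no smaller constant will do. A short argument confirms this.
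\begin{theorem}\label{th3}
If $G$ is a connected $d$-regular graph on $n$ vertices then $mst(G)\lesssim\brac{\z(3)+\frac12}\frac nd$.
\end{theorem}

\section{Bipartite matchings}
We may assume that $d$ is large, since $\E C(G)\le n$. It is convenient to rescale, so in this section the weights $w(e)$ are exponential with mean $d$, and $W$ is the minimum weight of a perfect matching of $G$. Thus $W$ is distributed as $dC(G)$. The neighborhood of a vertex $v$ is $N(v)$.

The main work is in the upper bound. A cheap matching covering most vertices is of little help here, because without expansion there is no evident way to complete it. We study the optimal dual solution instead. Its density can be written down, and this bounds its entropy from below. Regularity bounds its entropy from above. The two bounds almost agree, and this forces the dual variables on a typical neighborhood to follow a logistic distribution. The constant $\z(2)$ can then be read off.

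Several ingredients have a history. Conditioning on the optimal basis is due to Karp \cite{K} and to Dyer, Frieze and McDiarmid \cite{DFM}. For $K_{n,n}$ with uniform weights, Mordant \cite{M} found the exact density of the shortest path dual solution and used it to prove a central limit theorem; \eqref{dens} below is the analogous formula for $G$. The logistic distribution is central to Aldous \cite{A}. Our entropy estimates draw on Radhakrishnan's proof \cite{R} of Br\'egman's theorem and on the use of Shearer's inequality \cite{CGFS} by Kahn \cite{Kahn} and by Galvin and Tetali \cite{GT}. The lower bound adapts the extra vertex argument of W\"astlund \cite{W1}, with penalties for unmatched vertices as in \cite{W2}.

\subsection{Upper bound}
We will prove that
\begin{equation}\label{upper}
\E W\le n\brac{\z(2)+O(d^{-1/2}\log^2d)}.
\end{equation}
Both sides are additive over components, so we assume that $G$ is connected. Let
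\[
\e=\frac{\log d}{d},\qquad R=d^2.
\]

\subsubsection{Prices}
Let $M$ be the optimal matching, which is almost surely unique, and let $M(a)$ be the partner of $a\in A$. Define a digraph on $B$ as follows. For each $a\in A$ and $b\in N(a)\setminus\{M(a)\}$ there is an arc $b\to M(a)$ of length $w(a,b)-w(a,M(a))$. This digraph is connected and all in-degrees and out-degrees equal $d-1$, so it is strongly connected. It has no negative cycles, because $M$ is optimal.

Fix $b_0\in B$ and let $\xi$ be uniform on $[0,R)$, independent of the weights. The \emph{price} $f_b$ of $b\in B$ is $\xi$ plus the distance from $b_0$ to $b$. Put
\[
T_a=f_{M(a)},\qquad u_a=T_a+w(a,M(a)),\qquad y_e=u_a-f_b\quad\text{for }e=(a,b)\in E(G).
\]
Then $y_e\le w(e)$ for all $e$, with equality on $M$. Shortest paths are almost surely unique. They form an arborescence rooted at $b_0$, with arcs $\pi(a)\to M(a)$ say, one for each $a$ with $M(a)\ne b_0$. The edges $(a,\pi(a))$ and the edges of $M$ form a spanning tree $\cT$ of $G$, and $y_e=w(e)$ on $\cT$.

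Conversely, fix a perfect matching $M$ and a map $\pi$ that gives such an arborescence. Solve the equations $f_{b_0}=\xi$ and $u_a-f_b=w(a,b)$, $(a,b)\in\cT$. The resulting linear map from $(\xi,(w(e))_{e\in\cT})$ to $(f,u)$ has determinant $\pm1$. Suppose that $w(e)\ge y_e$ for all $e\notin\cT$. Then every perfect matching has weight at least $\sum u_a-\sum f_b=w(M)$, and every arc $b\to b'$ has length at least $f_{b'}-f_b$, with equality on the arborescence. So, up to a null event, this condition says exactly that $(M,\pi)$ is the pair constructed above. It follows that $(M,\pi,f,u)$ has density
\begin{equation}\label{dens}
\frac{1}{R\,d^{2n-1}}\exp\Big\{-\frac1d\sum_{e\in E(G)}y_e^+\Big\}
\end{equation}
on the set where $0\le f_{b_0}<R$ and $y_e>0$ for all $e\in\cT$. Furthermore, given $(M,\pi,f,u)$, the variables $w(e)-y_e^+$, $e\notin\cT$, are exponential with mean $d$.

Define
\[
\phi_a(x)=\frac1d\sum_{b\in N(a)}(x-f_b)^+,\qquad \psi_a(x)=\frac1d\sum_{b\in N(a)}(f_b-x)^+,\qquad Z_a=\phi_a(u_a)-\phi_a(T_a)\ge0.
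\]
We have $nd=\frac1d\E\sum_ew(e)=\frac1d\E\sum_ey_e^++(nd-2n+1)$, and so
\begin{equation}\label{dfm}
\sum_a\E\phi_a(u_a)=\frac1d\,\E\sum_ey_e^+=2n-1.
\end{equation}
By regularity, $W=\sum u_a-\sum f_b=\frac1d\sum_ey_e=\sum_a(\phi_a(u_a)-\psi_a(u_a))$. Since $W\geq0$, this gives
\begin{equation}\label{cost}
\E W=2n-1-\sum_a\E\psi_a(u_a)\qquad\text{and}\qquad\E\sum_e|y_e|\le4nd.
\end{equation}
Our task is therefore to show that $\E\psi_a(u_a)$ is on average at least $2-\z(2)$, up to a small error.

Let $\sigma$ be a uniformly random ordering of $A$, independent of everything so far. It induces an ordering of $B$ through $M$. For a given $a$, list $N(a)\setminus\{M(a)\}$ in this order as $b_1,\dots,b_{d-1}$, let $S_i=f_{b_i}$, and let $k_a$ be the number of these vertices that precede $M(a)$. (We suppress the dependence of $b_i,S_i$ on $a$.) Given $(M,f,u)$, the list is a uniformly random ordering of $N(a)\setminus\{M(a)\}$, and $k_a$ is uniform on $\{0,\dots,d-1\}$ and independent of the list. In particular, the law of $(T_a,S_1,\dots,S_{d-1})$ is invariant under permutations of the $S_i$.

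Put $\mu_a=\E|T_a-S_1|$. Regularity gives $\sum_{(a,b)\in E(G)}(T_a-f_b)=0$, and hence
\begin{equation}\label{mu}
\sum_a\E\phi_a(T_a)=\frac1{2d}\sum_{(a,b)\in E(G)}\E|T_a-f_b|=\frac{d-1}{2d}\sum_a\mu_a.
\end{equation}
Comparing with \eqref{dfm} we see that $\sum_a\mu_a\le6n$.

\subsubsection{The entropy of the prices}
We write $h$ for entropy with respect to the product of counting measure on the discrete coordinates and Lebesgue measure on the continuous ones. We write $H$ when all coordinates are discrete. We will see that $(M,f,Z)$ has a bounded density. As $f$ and $Z$ also have finite means, all of the entropies below are finite.

Let $D_a\ge0$ be the expected relative entropy of the conditional law of $Z_a$ given $(M,f)$, with respect to the exponential law of mean one. Thus $h(Z_a\mid M,f)=\E Z_a-D_a$.

\begin{lemma}\label{entlow}
$\displaystyle h(M,f)\ge n\log d+\frac{d-1}{2d}\sum_a\mu_a+\sum_aD_a$.
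\end{lemma}
\begin{proof}
We sum \eqref{dens} over $\pi$. The vertex $\pi(a)$ must be a neighbor of $a$ of price less than $u_a$. Almost everywhere, the number of such neighbors is $d\phi_a'(u_a)$, and this is at least one because $T_a<u_a$. Since $R\ge d$, the density of $(M,f,u)$ is at most
\[
d^{-n}\prod_a\phi_a'(u_a)e^{-\phi_a(u_a)}.
\]
For fixed $(M,f)$ the map $u_a\mapsto Z_a$ is a bijection from $(T_a,\infty)$ to $(0,\infty)$ with derivative $\phi_a'(u_a)$. So the density of $(M,f,Z)$ is at most $d^{-n}\exp\{-\sum_a(\phi_a(T_a)+Z_a)\}$. Therefore
\[
n\log d+\sum_a\E(\phi_a(T_a)+Z_a)\le h(M,f,Z)\le h(M,f)+\sum_a(\E Z_a-D_a).
\]
Now use \eqref{mu}.
\end{proof}

In a poorly connected graph the prices can drift a long way. The next lemma shows that this drift carries little entropy. Let $K_b=\lfloor f_b/R\rfloor$, $K_a=\lfloor u_a/R\rfloor$ and $K=(K_v)_{v\in A\cup B}$.
\begin{lemma}\label{coarse}
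$H(K)=O(n\e)$.
\end{lemma}
\begin{proof}
Comparison with the distribution proportional to $d^{-|j|}$ shows that an integer random variable $Y$ satisfies
\[
H(Y)\le\E|Y|\log d+\log\frac{d+1}{d-1}\le \E|Y|\log d+\frac3d.
\]
Since $K_{b_0}=0$, the vector $K$ is determined by its differences along the edges of a fixed spanning tree of $G$. Averaging over $\xi$ gives $\E|K_a-K_b|=\E|y_e|/R$ for $e=(a,b)$. So by \eqref{cost}, $H(K)\le 4nd(\log d)/R+6n/d$.
\end{proof}

\begin{lemma}\label{entup}
We have both
\begin{align}
h(M,f)&\le n\log d-n+O(n\e)+\frac1d\sum_a\sum_{k=1}^{d-2}h(T_a\mid S_1,\dots,S_k),\label{up1}\\
h(M,f)&\le n\log d-n+O(n\e)+\frac1d\sum_a\sum_{k=1}^{d-2}h(S_{k+1}\mid S_1,\dots,S_k).\label{up2}
\end{align}
\end{lemma}
\begin{proof}
Note that $\frac nd\log d!=n\log d-n+O(n\e)$. Also $h(M,f)\le H(K)+h(M,f\mid K)$, so by Lemma \ref{coarse} it is enough to bound $h(M,f\mid K)$.

For \eqref{up1} we reveal the pairs $(M(a),T_a)$ in the order $\sigma$. Together they are just $(M,f)$, with the coordinates of $f$ permuted. Let $\cF_a$ consist of $K$, $\sigma$ and the pairs revealed before that of $a$. By the chain rule,
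\[
h(M,f\mid K)\le\sum_a\big(H(M(a)\mid\cF_a)+h(T_a\mid\cF_a)\big).
\]
Now $\cF_a$ determines $k_a$, the vertices $b_1,\dots,b_{k_a}$ and their prices. This leaves $d-k_a$ choices for $M(a)$, so $H(M(a)\mid\cF_a)\le\E\log(d-k_a)=\frac1d\log d!$.

To bound $h(T_a\mid\cF_a)$ we discard part of the conditioning. If $1\le k_a\le d-2$ we keep only $k_a$ and $S_1,\dots,S_{k_a}$. Otherwise we keep only $k_a$ and $K$, which confine $T_a$ to a set of measure at most $dR$. As $k_a$ is uniform and independent of $(T_a,S_1,\dots,S_{d-1})$, we get
\[
h(T_a\mid\cF_a)\le\frac2d\log(dR)+\frac1d\sum_{k=1}^{d-2}h(T_a\mid S_1,\dots,S_k).
\]
This proves \eqref{up1}.

For \eqref{up2} we use Br\'egman's theorem \cite{B}, that $G$ has at most $(d!)^{n/d}$ perfect matchings. Together with Shearer's inequality it gives
\[
h(M,f\mid K)\le H(M)+h(f\mid K)\le\frac nd\log d!+\frac1d\sum_ah\big((f_b)_{b\in N(a)}\mid K\big).
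\]
(Shearer's inequality is valid for differential entropy here, because each $b$ lies in exactly $d$ of the sets $N(a)$. To see this, expand both sides by the chain rule in a fixed order of $B$.) Given $M(a)$, the list $b_1,\dots,b_{d-1}$ is independent of $(f,K)$. So
\begin{align*}
h\big((f_b)_{b\in N(a)}\mid K\big)&\le\log d+h(T_a,S_1,\dots,S_{d-1}\mid K,M(a),b_1,\dots,b_{d-1})\\
&\le\log d+2\log R+\sum_{k=1}^{d-2}h(S_{k+1}\mid S_1,\dots,S_k).
\end{align*}
The term $2\log R$ accounts for $T_a$ and $S_1$, each of which is confined by the conditioning to an interval of length $R$.
\end{proof}

\subsubsection{The logistic distribution}
Let $\Lambda(x)=1/(1+e^{-x})$ be the logistic distribution function. The first assertion of the next lemma is a known maximum entropy property of $\Lambda$, see Hosking \cite{H}. We need a stable version.

\begin{lemma}\label{logistic}
Let $T$ have density $\nu$, distribution function $F$, finite mean and finite entropy. Then
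\[
\Delta(\nu):=1+\int F(1-F)\,dx-h(T)\ge0.
\]
Moreover, let $c$ be the least median of $T$ and let $L=\Lambda^{-1}(F(T))$, so that $L$ has distribution function $\Lambda$. Then
\[
\int|F(x)-\Lambda(x-c)|\,dx\le\E|T-c-L|\le2\Delta(\nu)+4\sqrt{\Delta(\nu)}.
\]
\end{lemma}
\begin{proof}
Let $\rho=F(1-F)$ and $\Delta=\Delta(\nu)$. Since $F(T)$ is uniform, $\int\nu\log\rho=-2$. Using $\log x\ge1-1/x$ with $x=\sqrt{\nu/\rho}$, we find
\[
\Delta=\int\brac{\nu\log\frac\nu\rho-\nu+\rho}\ge\int(\sqrt\nu-\sqrt\rho)^2\ge0.
\]
Now $|\nu-\rho|\le(\sqrt\nu-\sqrt\rho)^2+2\sqrt\nu\,|\sqrt\nu-\sqrt\rho|$, so $\int|\nu-\rho|\le\Delta+2\sqrt\Delta$ by Cauchy--Schwarz. Where $0<F<1$, the function $\Lambda^{-1}(F(x))$ is locally absolutely continuous with derivative $\nu/\rho$, and it vanishes at $c$. So $T-c-L=\int_c^T(1-\nu/\rho)$, and
\[
\E|T-c-L|\le\int_{x>c}(1-F)\frac{|\nu-\rho|}{\rho}+\int_{x<c}F\,\frac{|\nu-\rho|}{\rho}\le2\int|\nu-\rho|,
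\]
where the integrals are over $\{\rho>0\}$. Finally, the $L^1$ distance between the distribution functions of $T$ and $c+L$ is at most $\E|T-c-L|$.
\end{proof}

Fix $a$ and $1\le k\le d-2$. Let $\nu_{a,k}$ and $F_{a,k}$ be the conditional density and distribution function of $T_a$ given $S_1,\dots,S_k$. Let $\hF_{a,k}$ be the empirical distribution function of $S_1,\dots,S_k$, and let $\hF_a$ be that of all $d$ prices in $N(a)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$.

\begin{lemma}\label{slack}
$\displaystyle\sum_aD_a+\frac1d\sum_a\sum_{k=1}^{d-2}\E\brac{\Delta(\nu_{a,k})+\|F_{a,k}-\hF_a\|^2}=O(n\e)$.
\end{lemma}
\begin{proof}
Fix $a$ and let $\beta=\frac12\E|S_1-S_2|$, so that $\beta\le\mu_a$ by the triangle inequality. For real $t$ let $\one_t$ be the indicator function of $[t,\infty)$, so that $\|\one_t-\one_s\|^2=|t-s|$. Then
\[
\|\one_t-\hF_{a,k}\|^2=\frac1k\sum_{i\le k}|t-S_i|-\frac1{2k^2}\sum_{i,j\le k}|S_i-S_j|.
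\]
By the symmetry of the $S_i$,
\begin{equation}\label{crps}
\E\|\one_{T_a}-\hF_{a,k}\|^2=\mu_a-\brac{1-\frac1k}\beta,\qquad \E\|\one_{S_{k+1}}-\hF_{a,k}\|^2=\brac{1+\frac1k}\beta.
\end{equation}
Given $S_1,\dots,S_k$, the variable $\one_{T_a}(x)$ has mean $F_{a,k}(x)$ and variance $F_{a,k}(x)(1-F_{a,k}(x))$. So
\[
\E\|\one_{T_a}-\hF_{a,k}\|^2=\E\int F_{a,k}(1-F_{a,k})\,dx+\E\|F_{a,k}-\hF_{a,k}\|^2.
\]
Writing $s_{a,k}=\E\big(\Delta(\nu_{a,k})+\|F_{a,k}-\hF_{a,k}\|^2\big)$, we deduce that
\[
h(T_a\mid S_1,\dots,S_k)=1+\mu_a-\brac{1-\frac1k}\beta-s_{a,k}.
\]
The same argument applies with $S_{k+1}$ in place of $T_a$. Dropping the two non-negative terms, it gives
\[
h(S_{k+1}\mid S_1,\dots,S_k)\le1+\brac{1+\frac1k}\beta.
\]
The sum of the two entropies is therefore at most $2+(1+2/k)\mu_a-s_{a,k}$. We add \eqref{up1} and \eqref{up2} and use $\sum\mu_a\le6n$ to get
\[
2h(M,f)\le2n\log d+\frac{d-2}{d}\sum_a\mu_a-\frac1d\sum_{a,k}s_{a,k}+O(n\e).
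\]
Comparing this with Lemma \ref{entlow} gives $2\sum_aD_a+\frac1d\sum_{a,k}s_{a,k}=O(n\e)$.

It remains to replace $\hF_{a,k}$ by $\hF_a$. Let $P=\hF_{a,d-1}$ be the empirical distribution function of $S_1,\dots,S_{d-1}$. The variance bound for sampling without replacement gives
\[
\E\|\hF_{a,k}-P\|^2\le\frac1k\,\E\int P(1-P)\,dx\le\frac\beta k\le\frac{\mu_a}k.
\]
Also $\hF_a-P=(\one_{T_a}-P)/d$, and the first identity in \eqref{crps} holds for $k=d-1$ too, so $\E\|\hF_a-P\|^2\le\mu_a/d^2$. Hence $\E\|\hF_{a,k}-\hF_a\|^2\le4\mu_a/k$, and $\frac1d\sum_{a,k}4\mu_a/k=O(n\e)$.
\end{proof}

\subsubsection{The weight of the matching}
Now choose $a\in A$ and $k\in\{1,\dots,d-2\}$ uniformly at random, independently of everything else. Expectations will include this choice, and we drop the subscripts from $T_a,u_a,Z_a,\phi_a,\psi_a,F_{a,k},\hF_a$. Let $c$ and $L$ be given by Lemma \ref{logistic} applied to $\nu_{a,k}$. Then $L$ has distribution function $\Lambda$, and Lemmas \ref{logistic} and \ref{slack} show that
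\begin{equation}\label{close}
\E|T-c-L|,\qquad\E\int|F(x)-\Lambda(x-c)|\,dx,\qquad\E\|F-\hF\|\qquad\text{are all }O(\sqrt\e).
\end{equation}
Let $\ell=\log d$ and $\eta=d^{-1/2}\log d$, and put
\[
\delta=\frac1d+\int_{c-\ell}^{c+\ell}|\hF(x)-\Lambda(x-c)|\,dx.
\]
By \eqref{close} and Cauchy--Schwarz, $\E\delta=O(\sqrt{\ell\e})=O(\eta)$.

Let $\lambda(t)=\log(1+e^t)=\int_{-\infty}^t\Lambda$, and let $[t]$ be the point of $[-\ell,\ell]$ nearest to $t$. We have $\phi(x)=\int_{-\infty}^x\hF$ and $\psi(x)=\int_x^\infty(1-\hF)$, and $\lambda(-\ell)\le1/d$. It follows that for all $x$,
\begin{equation}\label{compare}
\phi(x)+\delta\ge\lambda([x-c]),\qquad\psi(x)+\delta\ge\lambda(-[x-c]).
\end{equation}
The function $\chi(s)=-\log(1-e^{-s})$ is decreasing and convex on $(0,\infty)$, and $\chi(\lambda(t))=\lambda(-t)$. So \eqref{compare} with $x=u$ gives
\begin{equation}\label{psi}
\psi(u)+\delta\ge\chi(\phi(u)+\delta)=\chi(Y+Z),\qquad\text{where }Y=\phi(T)+\delta.
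\end{equation}
We will show that $Y$ and $Z$ behave like independent exponentials of mean one.

We start with $Z$. Let $Q_0$ be the exponential law of mean one, let $Q$ have relative entropy $D$ with respect to $Q_0$, and let $\Phi\ge0$ satisfy $\int\Phi^2\,dQ_0\le2$. Then
\begin{equation}\label{DV}
\int\Phi\,dQ\ge\int\Phi\,dQ_0-2\sqrt D.
\end{equation}
Indeed, for $s>0$ the variational inequality for relative entropy and the bound $e^{-x}\le1-x+x^2/2$, $x\geq0$, give
\[
-s\int\Phi\,dQ\le D+\log\int e^{-s\Phi}\,dQ_0\le D-s\int\Phi\,dQ_0+s^2,
\]
and we optimize over $s$.

Condition on $(M,f,\sigma,a,k)$, which determines $Y$. The conditional law of $Z$ is that of $Z_a$ given $(M,f)$, so by Lemma \ref{slack} its expected relative entropy is $O(\e)$. We apply \eqref{DV} to $\Phi(z)=z$ and to $\Phi(z)=\chi(Y+z)\le\chi(z)$, noting that $\int z^2\,dQ_0=\int\chi^2\,dQ_0=2$. This gives
\begin{equation}\label{Z}
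\E Z\ge1-O(\sqrt\e),\qquad\E\chi(Y+Z)\ge\E g(Y)-O(\sqrt\e),
\end{equation}
where
\[
g(y)=\int_0^\infty\chi(y+z)e^{-z}\,dz=1-(e^y-1)\chi(y),\qquad g(0)=1.
\]

We turn to $Y$. The variable $Y^*=\lambda(L)=-\log(1-\Lambda(L))$ is exponential with mean one. By \eqref{compare}, $Y\ge\lambda([T-c])$. As $\lambda$ and $[\cdot]$ are 1-Lipschitz,
\[
\E(Y^*-Y)^+\le\E|L-[L]|+\E|T-c-L|=O(\sqrt\e).
\]
On the other hand, \eqref{dfm} and \eqref{Z} give $\E Y=\E\phi(u)-\E Z+\E\delta\le1+O(\eta)$. Therefore
\[
\E|Y-Y^*|=\E Y-\E Y^*+2\E(Y^*-Y)^+=O(\eta).
\]
The function $\omega=1-g$ is increasing and concave with $\omega(0)=0$, so $|g(y)-g(y')|\le\omega(|y-y'|)$. Also $\omega(y)=O(y\log(1/y))$ for small $y$. By Jensen's inequality, $\E g(Y)\ge\E g(Y^*)-O(\eta\log d)$. Finally, substituting $v=e^{-y}$,
\[
\E g(Y^*)=\int_0^1\brac{1+\frac{(1-v)\log(1-v)}{v}}dv=2-\z(2).
\]
Combining this with \eqref{psi} and \eqref{Z} gives $\E\psi(u)\ge2-\z(2)-O(\eta\log d)$. By \eqref{cost}, this proves \eqref{upper}.

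\subsection{Lower bound}
Here we work in a graph $G'$ obtained by adding $m\ge0$ edges between $A$ and $B$ to $G$, and $N(v)$ refers to $G'$. Let $\theta>0$. For $S\subseteq A$ and $B'\subseteq B$ let
\[
W(S,B')=\min_M\big\{w(M)+\theta(|S|-|M|)\big\},
\]
where $M$ ranges over matchings of any size between $S$ and $B'$. The minimizer is almost surely unique. Let $W_\theta=W_\theta(G')=W(A,B)$. Deleting the edges of weight more than $\theta$ from a perfect matching shows that
\begin{equation}\label{trunc}
W_\theta\le\sum_{e\in M}\min\{w(e),\theta\}\qquad\text{for every perfect matching $M$ of $G'$.}
\end{equation}

\begin{lemma}\label{lower}
Suppose that $\gamma=\frac1d+\frac m{nd}\le\frac12$. Then for some $\theta=O(\log^2(1/\gamma))$,
\[
\E W_\theta\ge n\brac{\z(2)-O(\gamma\log^2(1/\gamma))}.
\]
\end{lemma}
\begin{proof}
For $a\in S$ and $b\in B$ let
\[
x_a(S)=W(S,B)-W(S-a,B),\qquad p_b(S)=W(S,B-b)-W(S,B).
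\]
Both lie in $[0,\theta]$. We need two monotonicity properties, the first of which goes back to Shapley \cite{S}.

(i) $p_b(S)\ge p_b(S-a)$. Take optimal matchings $M_1$ for $(S,B-b)$ and $M_2$ for $(S-a,B)$. If $M_2$ covers $b$, exchange the two matchings along the path of $M_1\triangle M_2$ that starts at $b$. This path enters $A$ only by edges of $M_2$, and so it avoids $a$. In either case we obtain matchings for $(S,B)$ and $(S-a,B-b)$ with the same total value as $M_1,M_2$. This is (i).

(ii) The number of vertices of $S$ left unmatched by the optimum for $(S,B)$ is non-decreasing in $S$. By uniqueness, the optima for $S$ and $S-a$ can differ only along a single path starting at $a$. So the first has at most one more edge than the second.

Now $b$ is unmatched in the optimum for $(S,B)$ if and only if $w(a,b)>W(S,B-b)-W(S-a,B-b)$ for all $a\in S\cap N(b)$, up to a null event. These thresholds do not depend on the weights at $b$. So the probability that $b$ is unmatched is $\E e^{-Y_b}$, where
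\begin{align*}
0\le Y_b&=\frac1d\sum_{a\in S\cap N(b)}\big(x_a(S)+p_b(S)-p_b(S-a)\big)\\
&\le\frac1d\sum_{a\in S\cap N(b)}x_a(S)+\frac1d\sum_{a\in S}\big(p_b(S)-p_b(S-a)\big).
\end{align*}
The last inequality uses (i).

Let $S$ contain each vertex of $A$ independently with probability $t$. For any set function $\Phi$ we have $\E\sum_{a\in S}(\Phi(S)-\Phi(S-a))=t\frac{d}{dt}\E\Phi(S)$. Let $V(t)=\E W(S,B)$ and $P(t)=\sum_b\E p_b(S)$. Each $a$ has $d$ edges in $G$, and each added edge contributes at most $t\theta/d$ in expectation to the first sum. Hence
\begin{equation}\label{sumY}
\sum_b\E Y_b\le tV'(t)+\frac{t\theta m}{d}+\frac{tP'(t)}d.
\end{equation}
Let $qn$ be the expected number of unmatched vertices of $A$ in the optimum for $(A,B)$. By (ii), the expected number of unmatched vertices of $B$ in the optimum for $(S,B)$ is at most $n(1-t+q)$. So Jensen's inequality gives
\[
\sum_b\E Y_b\ge n\max\{0,-\log(1-t+q)\}.
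\]
We substitute this in \eqref{sumY}, divide by $nt$ and integrate over $t$. Writing $v(\theta)=\E W_\theta/n$ and using $P(1)\le n\theta$, we obtain
\begin{equation}\label{ode}
v(\theta)+\gamma\theta\ge\int_0^{1-q}\frac{-\log(1-s)}{s+q}\,ds\ge\z(2)-c_1q\log\frac eq
\end{equation}
for an absolute constant $c_1$.

\medskip\noindent{\bf Explanation:} let $j(s)=-\log(1-s)/s$, so that $\int_0^1j=\z(2)$. The integral in \eqref{ode} falls short of $\z(2)$ by $\int_{1-q}^1j(s)\,ds+q\int_0^{1-q}\frac{j(s)}{s+q}\,ds$. Both terms are $O(q\log(e/q))$, because $j(s)\le2$ for $s\le\frac12$ and $j(s)\le-2\log(1-s)$ for $s\ge\frac12$.

\medskip
Since $W_\theta$ is the minimum of finitely many linear functions of $\theta$, the function $v$ is Lipschitz and $v'(\theta)=q$. Also $q\log(e/q)\le(q+\gamma)\log(e/\gamma)$. Put
\[
\kappa=c_1\log(e/\gamma),\qquad\theta_0=\kappa\log(1/\gamma),\qquad r(\theta)=\z(2)-v(\theta)-\gamma(\theta_0+\kappa).
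\]
Then \eqref{ode} gives $r+\kappa r'\le0$ on $(0,\theta_0)$. So $r(\theta_0)\le e^{-\theta_0/\kappa}\z(2)=\gamma\z(2)$, and the lemma holds with $\theta=\theta_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}
The value $\theta$ in Lemma \ref{lower} is always $O(\log^2d)$, because $\gamma\geq1/d$. Changing the weights at one vertex of $A$ changes $W_\theta$ by at most $\theta$. So the Efron--Stein inequality and $n\ge d$ give
\begin{equation}\label{ES}
\E|W_\theta-\E W_\theta|\le\theta\sqrt n=O(nd^{-1/2}\log^2d).
\end{equation}
Take $m=0$. Then $W_\theta\le W$, so Lemma \ref{lower} gives \eqref{mainlow}. Together with \eqref{upper} it shows that $\E W_\theta$ and $\E W$ are both $n\z(2)+O(nd^{-1/2}\log^2d)$. In particular,
\begin{equation}\label{gap}
\E|W-W_\theta|=\E W-\E W_\theta=O(nd^{-1/2}\log^2d).
\end{equation}
Now \eqref{main} follows from \eqref{ES} and \eqref{gap}, and this completes the proof of Theorem \ref{th1}.

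For Theorem \ref{th2}, let $Q(x)$ be the quantile of $X$ at level $1-e^{-x}$. Then $Q$ is non-decreasing, $Q(x)/x\to1$ as $x\downarrow0$, and the weights $X(e)=Q(w(e)/d)$ have the required distribution. Apply Lemma \ref{lower} to $G'$, noting that $\gamma\to0$. Since $\theta=o(d)$, we have $dX(e)\ge(1-o(1))\min\{w(e),\theta\}$ uniformly in $e$. So by \eqref{trunc}, $dC(G')\ge(1-o(1))W_\theta(G')$. Lemma \ref{lower} and \eqref{ES} then give
\[
\E\brac{\z(2)-\frac dnC(G')}^+\to0.
\]
As $C(G')\le C(G)$, it only remains to show that $\E C(G)\lesssim\z(2)n/d$ for the weights $X(e)$.

For this we use a different coupling. Let $M$ be the optimal matching of $G$ for the weights $w$, and let $\theta$ be as in \eqref{gap}. By \eqref{trunc}, $\sum_{e\in M}(w(e)-\theta)^+\le W-W_\theta(G)$, which has mean $o(n)$. So for fixed $x>0$, the expected number of $e\in M$ with $w(e)>xd$ is $o(n/d)$. If $w(e)\le xd$ put $X(e)=Q(w(e)/d)$. Otherwise put $X(e)=Q(x+E_e)$, where the $E_e$ are new independent exponentials of mean one. The $X(e)$ are again independent copies of $X$, and $\E Q(x+E_e)\le e^x\E X$. Evaluating these weights on $M$ gives
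\[
\E C(G)\le\brac{\sup_{0<s\le x}\frac{Q(s)}s}\frac{\E W}{d}+e^x\,\E X\cdot o(n/d).
\]
We let $d\to\infty$ and then $x\to0$, and Theorem \ref{th2} follows from \eqref{upper}.

\section{Spanning trees}
Let $G_p$ be the spanning subgraph formed by the edges of weight at most $p$, and let $\kappa_p$ be its number of components. As in \cite{BFM0,FRT}, we start from
\[
mst(G)=\int_0^1\E(\kappa_p-1)\,dp.
\]
By Cayley's formula, $G$ has at most $nk^{k-2}d^{k-1}/k!$ subtrees with $k$ vertices. At least $k(d-k)$ edges leave any set of $k<d$ vertices. So the expected number of components of $G_p$ with $k<d$ vertices is at most
\begin{equation}\label{comp}
\frac{nk^{k-2}(dp)^{k-1}}{k!}\,e^{-pk(d-k)}.
\end{equation}
Let $p_0=(\log^3d)/d$ and $k_0=\log^4d$. Components with more than $k_0$ vertices contribute at most $p_0n/k_0=o(n/d)$ to the integral over $[0,p_0]$. For the others we integrate \eqref{comp} over $[0,\infty)$. This gives
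\begin{equation}\label{small}
\int_0^{p_0}\E\kappa_p\,dp\le o(n/d)+\frac nd\sum_{k\le k_0}\frac1{k^3}\brac{1-\frac kd}^{-k}\approx\z(3)\frac nd.
\end{equation}
If $p=p_0$ and $k\le k_1=d(1-1/\log d)$, then \eqref{comp} is at most $n(e^{1-\log^2d}\log^3d)^k$. These bounds sum to $o(n/d)$, so
\[
\E\kappa_{p_0}\le n/k_1+o(n/d)\approx n/d.
\]
Now condition on $G_{p_0}$. Since $G$ is connected, we can fix $\kappa_{p_0}-1$ of its edges that join up the components of $G_{p_0}$. Their weights are uniform on $(p_0,1]$. For $p>p_0$, the number of them that have weight more than $p$ is an upper bound on $\kappa_p-1$. Therefore
\[
\int_{p_0}^1\E(\kappa_p-1)\,dp\le\E\kappa_{p_0}\int_{p_0}^1\frac{1-p}{1-p_0}\,dp\lesssim\frac n{2d}.
\]
Adding this to \eqref{small} proves Theorem \ref{th3}.

\section{Final remarks}
The $\z(2)$ limit depends on the host graph only through its degree. We have not determined the size of the second order term in the mean. Our upper bound \eqref{upper} has relative error $d^{-1/2}\log^2d$, which is what one should expect for the fluctuations but is probably too large for $\E C(G)$. In analogy with Br\'egman's theorem, we expect disjoint copies of $K_{d,d}$ to be extremal.

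\medskip\noindent{\bf Conjecture:} every $d$-regular bipartite graph on $n+n$ vertices satisfies
\[
\sum_{k=1}^d\frac1{k^2}\le\frac dn\,\E C(G)\le\z(2)+O(1/d).
\]
Of the other problems raised in \cite{F}, those on matchings and 2-factors in non-bipartite regular graphs, and on the travelling salesperson problem, are not addressed here. For these some assumption on the cuts of $G$ is needed, even to guarantee that a solution exists.

\end{document}
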